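\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{enumerate,hyperref}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\hgt}{height}
\DeclareMathOperator{\edge}{edge}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NPclass}{{\sf NP}}
\newcommand{\PSPACE}{{\sf PSPACE}}
\newcommand{\Ocomp}{\mathcal{O}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\rev}[1]{\widetilde{#1}}

\title{Shortest Solutions of Word Equations with Regular Constraints\\
Can Be Doubly Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
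We study the length of shortest solutions of word equations
whose variables are constrained by finite automata.
The known algorithms, recompression among them,
bound this length by a doubly exponential function of the input size,
while the known examples force only an exponential length.
For equations without constraints the exponential bound is a long-standing conjecture.

We show that with constraints the doubly exponential bound cannot be avoided.
For the fixed equation $XabY=YbaX$ we construct permutation automata, with $n$ states in total,
such that a solution exists and every solution has length $2^{2^{\Omega(\sqrt{n\log n})}}$.
The same bound holds in the free group,
and for another fixed equation constrained by a single DFA.
The automata follow a walk in the triangular lattice
whose endpoint moves away from the origin only logarithmically fast in the length of the solution.
The conjecture for equations without constraints remains open;
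our result shows that a proof of it must use an argument that fails for regular constraints.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Compression and word equations}
A word equation is a pair of strings over letters and variables.
A solution substitutes words for the variables so that the two strings become equal.
Satisfiability was shown to be decidable by Makanin~\cite{Makanin}.
Solutions can be much longer than the equation,
and the best algorithms known today never write them down.
They work with compressed representations, such as \emph{straight-line programs} (SLPs),
that is, grammars that generate a single word.

This approach goes back to Plandowski and Rytter~\cite{PR98}.
They proved that if the shortest solution of an equation of size $n$ has length $N$,
then it has a compressed representation of size polynomial in $n$ and $\log N$.
Plandowski then showed that $N$ is at most doubly exponential in $n$~\cite{Pla99}
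and that satisfiability is in \PSPACE~\cite{Pla04}.
Both facts have simple proofs by \emph{recompression}~\cite{Jez16},
a technique that Je\.z introduced in order to run finite automata
on SLP-compressed words~\cite{Jez12}.

The central question left by this line of work is the true order of $N$.
It is conjectured to be singly exponential, which would put satisfiability in \NPclass.
The conjecture holds for \emph{regular} equations,
in which each variable occurs at most once on each side:
Day and Manea~\cite{DM20} proved that polynomially many Nielsen transformations suffice for them.
Yonemoto~\cite{Yon26} recently obtained a bound of this kind
for quadratic equations with one linear side.

\subsection{Regular constraints}
In most applications the variables are also required to be accepted by given finite automata.
Such \emph{regular constraints} were added to Makanin's algorithm by Schulz~\cite{Schulz}.
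They are used to solve equations in free groups, and they are a basic feature of string solvers.
All the general methods mentioned above extend to them.
In particular the problem stays in \PSPACE,
both in free monoids and in free groups~\cite{DGH05,Jez16,DJP16},
and a satisfiable instance still has a solution of doubly exponential length.

With constraints the problem is \PSPACE-hard,
since it contains the intersection problem for finite automata~\cite{Kozen}.
This does not tell us how long the solutions are.
The shortest word in an intersection of automata has at most exponential length;
such instances are hard because this word has no apparent short description.
One can go on to take powers of such a word with exponents dictated by further automata,
and to repeat this polynomially many times, but the length stays singly exponential.
To our knowledge no larger lower bound was known.
It was therefore possible that the doubly exponential bound is an artefact of the algorithms,
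and that a sharper analysis of them would give an exponential bound,
with or without constraints.

\subsection{Our results and techniques}
We show that this is not the case, already for the regular equation
\begin{equation}
\label{eq:main}
XabY = YbaX .
\end{equation}
A \emph{permutation automaton} is a DFA in which every letter permutes the states.

\begin{theorem}
\label{thm:main}
There is a constant $c>0$ such that for all sufficiently large $n$
there are permutation automata over $\{a,b\}$, with at most $n$ states in total,
with the following property.
Equation~\eqref{eq:main} has a solution in $\{a,b\}^*$ in which $X$ is accepted by all these automata,
and every such solution satisfies
\[
|X| \geq 2^{2^{c\sqrt{n\log n}}} .
\]
The same lower bound holds for all solutions in the free group generated by $a$ and $b$.
\end{theorem}

With one more variable a single automaton is enough.

\begin{theorem}
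\label{thm:single}
There is a constant $c>0$ such that for all sufficiently large $n$
there is a DFA over $\{a,b,\#\}$, with at most $n$ states, such that the equation
\begin{equation}
\label{eq:single}
XabY\,TX\# = YbaX\,X\#T
\end{equation}
has a solution in which $T$ is accepted by this DFA,
and every such solution satisfies $|X| \geq 2^{2^{c\sqrt{n\log n}}}$.
\end{theorem}

So the known upper bound is optimal up to a polynomial in the second exponent.
Every SLP for a solution of these instances has size $2^{\Omega(\sqrt{n\log n})}$,
so they cannot be solved in nondeterministic polynomial time
by guessing an SLP and testing compressed membership.
Moreover, the exponential bound for regular equations does not extend to constraints,
and neither can any future proof of the general conjecture.

We do not settle the conjecture itself.
Our construction needs automata of growing size, and we do not know how to simulate them by equations.

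The solutions of~\eqref{eq:main} are well known.
They are built from standard Sturmian words~\cite{dLM94,IP00}
by two elementary moves, which mirror the steps of Euclid's algorithm.
The length grows exponentially with the number of alternations between the two moves,
but only linearly when one move is repeated.
Hence it is not enough to force many moves; we have to force many \emph{alternations}.
To this end we read a word as a sequence of reflections of an equilateral triangle.
This assigns to each solution an edge of the triangular lattice,
and each move turns this edge around one of its ends.
Repeating a move only spins the edge in place, so a far-away edge needs many alternations.
A finite automaton can follow one coordinate of the edge modulo a small number,
and the Chinese remainder theorem does the rest.

The labelling by reflections is a concrete form of an idea from the theory of surfaces.
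If one of the four punctures of a sphere is forgotten,
then the action of the mapping class group becomes the motion of a point
among the other three, and this motion can be followed in a finite cover.
The idea appears in the work of Diaz, Donagi and Harbater~\cite{DDH89} and of Asada~\cite{Asada},
and Ellenberg and McReynolds~\cite{EM12} used it to realise subgroups of $\mathrm{SL}_2(\Z)$ as Veech groups.
The action of the modular group on the edges of the triangular lattice is classical.
What we add is the choice of small covers in which repeating a move makes no progress,
and the application to word equations.
Our proofs use no topology.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Words and the free group}
By $F$ we denote the free group generated by $a$ and $b$.
It contains the free monoid $\{a,b\}^*$, and $\epsilon$ is its unit.
The length $|w|$ of $w\in F$ is the length of the reduced word representing $w$.
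The \emph{exponent vector} of $w$ is the pair in $\Z^2$
formed by the sum of the exponents of $a$ and the sum of the exponents of $b$ in $w$.
Its reduction modulo $2$ is the \emph{parity} $\pi(w)\in\Z_2^2$.
The two coordinates of $\pi(w)$ add up to $|w|$ modulo $2$.

The \emph{reversal} $\rev{w}$ is obtained by reading $w$ backwards, without inverting the letters.
It is well defined on $F$ and satisfies $\rev{uv}=\rev{v}\,\rev{u}$.
An element with $\rev{w}=w$ is a \emph{palindrome}.

\subsection{Input and its size}
An instance consists of an equation and a finite set of automata, each attached to a variable.
Several automata may be attached to the same variable.
A solution has to satisfy the equation,
and each automaton has to accept the value of its variable.
We write a variable and its value with the same symbol.
As our equations and alphabets are fixed,
we measure an instance by the total number $n$ of states of its automata.

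A permutation automaton also reads elements of $F$:
the letter $x^{-1}$ acts as the inverse of the permutation for $x$.
The accepted set is then a union of cosets of a subgroup of finite index.
In particular it is a rational constraint in the sense of~\cite{DGH05}.

\subsection{Known results}
We use three classical facts.
The first one is needed only for the last sentence of Theorem~\ref{thm:main}.

\begin{lemma}[Nielsen~\cite{Nielsen}, Mal'cev~\cite{Malcev}]
\label{lem:malcev}
The pairs $(t,s)\in F^2$ with $t^{-1}s^{-1}ts=a^{-1}b^{-1}ab$
are exactly those that can be obtained from $(a,b)$ by a sequence of transformations
$(t,s)\mapsto(s^{\pm1}t,s)$ and $(t,s)\mapsto(t,t^{\pm1}s)$.
\end{lemma}

\begin{lemma}[see {\cite[Chapter~VII]{Serre}}]
\label{lem:presentation}
The group $\mathrm{SL}_2(\Z)/\{\pm I\}$ has the presentation $\langle S,U\mid S^2,U^3\rangle$, where
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
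$U=\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$.
\end{lemma}

\begin{lemma}[Chebyshev, see {\cite[Chapter~XXII]{HW}}]
\label{lem:primes}
There are $\Ocomp(x/\log x)$ primes not exceeding $x$, and their product is $2^{\Omega(x)}$.
\end{lemma}

\section{Solutions of the equation and outline of the construction}
\label{sec:outline}
In this section we describe the solutions of~\eqref{eq:main}
and reduce the theorems to the existence of one integer-valued function.
Unless stated otherwise, a \emph{solution} is a pair $(X,Y)\in F^2$ satisfying~\eqref{eq:main},
with no constraints imposed.
The \emph{value} of a solution is the element $XabY=YbaX$.
All proofs are given in the Appendix.

\subsection{Moves}
We define two bijections of $F^2$, called \emph{moves}:
\[
\mL(X,Y)=(X,\,XabY), \qquad \mR(X,Y)=(YbaX,\,Y).
\]
Applied to a solution, a move keeps one component and replaces the other by the value.
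The pair $(a^{-1},b^{-1})$ is a solution with value $\epsilon$; we call it the \emph{base solution}.

\begin{lemma}
\label{lem:moves}
\begin{enumerate}[(i)]
\item The moves and their inverses map solutions to solutions.
\item Let $X,Y$ be words, over any alphabet containing $a$ and $b$, that satisfy~\eqref{eq:main}.
Then $(X,Y)$ is obtained by a sequence of moves from $(a^k,a^{k+1})$ or from $(b^{k+1},b^k)$,
for some $k\geq 0$. In particular $X,Y\in\{a,b\}^*$.
\item Every solution is obtained from the base solution by a sequence of moves and their inverses.
\end{enumerate}
\end{lemma}

For a solution $(X,Y)$ let $\vect(X,Y)=(\sigma,\tau)$,
where $\sigma$ and $\tau$ are the exponent vectors of $Xab$ and $Yba$.
For the base solution $\sigma=(0,1)$ and $\tau=(1,0)$, and the moves act by
\begin{equation}
\label{eq:vectors}
\mL\colon(\sigma,\tau)\mapsto(\sigma,\sigma+\tau), \qquad
\mR\colon(\sigma,\tau)\mapsto(\sigma+\tau,\tau).
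\end{equation}

\begin{lemma}
\label{lem:palindromes}
Let $(X,Y)$ be a solution with value $Z$, and let $\vect(X,Y)=(\sigma,\tau)$.
Then $\tau_1\sigma_2-\tau_2\sigma_1=1$.
Each of $X$, $Y$, $Z$ is a palindrome whose parity is different from $(1,1)$.
\end{lemma}

The description by moves gives an upper bound,
with which Theorem~\ref{thm:main} should be compared.

\begin{lemma}
\label{lem:upper}
Suppose that equation~\eqref{eq:main}, constrained by DFAs with $n$ states in total,
has a solution in $\{a,b\}^*$.
Then it has one of length $2^{2^{\Ocomp(n\log n)}}$.
\end{lemma}

\subsection{Outline of the construction}
\label{sec:properties}
We construct an integer-valued function $\hgt$,
defined on all $w\in F$ with $\pi(w)\neq(1,1)$, that has three properties.
\begin{description}
\item[slow growth] Every solution $(X,Y)$ satisfies $|\hgt(X)|\leq\log_2(|X|+1)+2$.
\item[unboundedness] For every $k\geq0$ there is a solution in $\{a,b\}^*$ with $\hgt(X)=k$.
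\item[small automata] For every $m\geq 1$, the residue of $\hgt(w)$ modulo $m$
is computed by a permutation automaton with at most $24m$ states.
\end{description}
These are Lemmas~\ref{lem:slow}, \ref{lem:witness} and~\ref{lem:automata}.

The theorems follow quickly.
Let $M$ be the product of the first few primes.
Using one automaton for each prime, we require that $\hgt(X)\equiv\lfloor M/2\rfloor\pmod M$.
By unboundedness this can be satisfied, and by slow growth it forces $\log|X|=\Omega(M)$.
The automata are as large as the \emph{sum} of the primes, while $M$ is their \emph{product}.

\begin{remark}
The usual quantities computed by automata, such as the length or the number of occurrences of a letter,
have the last two properties but not the first.
They change steadily when one move is repeated, and so they reach a given residue cheaply.
The point of the construction is that the height stays almost constant
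along any power of a move.
\end{remark}

\section{Details}
\label{sec:details}

\subsection{Reflections}
We identify the plane with $\mathbb C$ and put $\zeta=e^{i\pi/3}$, so that
\[
\zeta^3=-1,\qquad \zeta-1=\zeta^2,\qquad 1-\zeta=\zeta^{-1}.
\]
Let $\Lambda=\Z+\Z\zeta$ be the triangular lattice.
Consider the triangle with vertices $0$, $1$, $\zeta$,
and let $A$, $B$, $C$ be the reflections in the sides opposite to these vertices, in this order:
\[
A(z)=1+\zeta^4(\overline z-1),\qquad B(z)=\zeta^2\overline z,\qquad C(z)=\overline z .
\]
They map $\Lambda$ onto itself. Let $W$ be the group that they generate.
Products denote composition, so $AB$ is the map $z\mapsto A(B(z))$.
Direct substitution shows that
\begin{equation}
\label{eq:rotations}
BC,\ CA,\ AB \text{ are the rotations by } +120^\circ \text{ around } 0,\ 1,\ \zeta, \text{ respectively.}
\end{equation}

\subsection{Labels}
Informally, we read a word as a billiard trajectory in a square,
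in which $a$ is a bounce off a vertical wall and $b$ is a bounce off a horizontal wall.
The right wall is labelled by $B$, the top wall by $C$,
and \emph{both} remaining walls by $A$.
Thus the consecutive letters $a$ get the labels $B,A,B,A,\ldots$
and the consecutive letters $b$ get the labels $C,A,C,A,\ldots$

Formally, for $p=(p_1,p_2)\in\Z_2^2$ we set
\[
\lambda_p(a)=\begin{cases}B&\text{if }p_1=0,\\A&\text{if }p_1=1,\end{cases}
\qquad
\lambda_p(b)=\begin{cases}C&\text{if }p_2=0,\\A&\text{if }p_2=1,\end{cases}
\]
and $\lambda_p(x^{-1})=\lambda_{p+\pi(x)}(x)$ for $x\in\{a,b\}$.
We extend this to words by $\lambda_p(\epsilon)=\id$ and
\begin{equation}
\label{eq:cocycle}
\lambda_p(uv)=\lambda_p(u)\,\lambda_{p+\pi(u)}(v).
\end{equation}
Reflections are involutions, so $\lambda_p(xx^{-1})=\lambda_p(x^{-1}x)=\id$.
Hence $\lambda_p$ is a well-defined map from $F$ to $W$.
We write $\lambda$ for $\lambda_{(0,0)}$.

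A trajectory that runs into a corner comes back along the same line.
In terms of labels this reads as follows.

\begin{lemma}
\label{lem:mirror}
For all $w\in F$ and $p\in\Z_2^2$ we have
$\lambda_{p+\pi(w)+(1,1)}(\rev w)=\lambda_p(w)^{-1}$.
\end{lemma}

\subsection{Positions}
To three of the four parities we assign the vertices of the triangle:
\[
v_{(0,0)}=0,\qquad v_{(1,0)}=1,\qquad v_{(0,1)}=\zeta .
\]
For $w\in F$ with $\pi(w)\neq(1,1)$ we define the \emph{position} and the \emph{height} of $w$ by
\[
\pos(w)=\lambda(w)\bigl(v_{\pi(w)}\bigr)\in\Lambda,\qquad \hgt(w)=f(\pos(w)),
\]
where $f(j+k\zeta)=-j$ for $j,k\in\Z$.
For instance, $\lambda(aba)=BCA$ and $\pi(aba)=(0,1)$,
so $\pos(aba)=BCA(\zeta)=-1$ and $\hgt(aba)=1$.
By~\eqref{eq:cocycle},
\begin{equation}
\label{eq:prefix}
\pos(uw)=\lambda(u)(\pos(w))\qquad\text{whenever }\pi(u)=(0,0).
\end{equation}

Applying $\mL$ twice puts $XabXab$ in front of $Y$,
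and applying $\mR$ twice puts $YbaYba$ in front of $X$.
The next lemma is the heart of the construction.
It says that these two prefixes act as rotations, however long they are.

\begin{lemma}
\label{lem:rotation}
Let $P\in F$ be a palindrome with $\pi(P)\neq(1,1)$.
Then $\lambda(PabPab)$ is the rotation by $+120^\circ$ around $\pos(P)$,
and $\lambda(PbaPba)$ is the rotation by $-120^\circ$ around $\pos(P)$.
\end{lemma}

It follows that the positions of $X$, of $Y$ and of the value always form a triangle of the lattice.

\begin{lemma}
\label{lem:triangle}
Let $(X,Y)$ be a solution with value $Z$. Then
\begin{equation}
\label{eq:triangle}
\pos(Z)=\pos(X)+\zeta\bigl(\pos(Y)-\pos(X)\bigr)
\end{equation}
and $|\pos(Y)-\pos(X)|=1$.
\end{lemma}

We describe the directed edge from $\pos(X)$ to $\pos(Y)$ by its origin and its direction:
\[
\edge(X,Y)=\bigl(\pos(X),\ \pos(Y)-\pos(X)\bigr).
\]
The base solution has the edge $(1,\zeta^2)$, and by~\eqref{eq:triangle} the moves act by
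\begin{equation}
\label{eq:edges}
\mL\colon(x,d)\mapsto(x,\ \zeta d),\qquad
\mR\colon(x,d)\mapsto(x+\zeta d,\ \zeta^{-1}d).
\end{equation}
That is, $\mL$ turns the edge around its origin and $\mR$ turns it around its end.

\subsection{Height and length}
The maps~\eqref{eq:edges} satisfy the defining relations of the modular group.
Therefore the edge of a solution can be read from its exponent vectors.

\begin{lemma}
\label{lem:modular}
If two solutions have the same $\vect$ up to a common sign, then they have the same $\edge$.
In particular, let $\vect(X,Y)=(\sigma,\tau)$.
If $\sigma_1=0$ then $\pos(X)=1$, and if $\tau_1=0$ then $\pos(Y)=1$.
\end{lemma}

We can now run Euclid's algorithm on $\sigma_1$ and $\tau_1$.
It makes logarithmically many divisions.
Each division is a power of one move, so it keeps one end of the edge in place.

\begin{lemma}
\label{lem:slow}
Every solution $(X,Y)$ satisfies $|\hgt(X)|\leq\log_2(|X|+1)+2$.
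\end{lemma}

On the other hand, if the two moves alternate, the edge travels along a straight line.

\begin{lemma}
\label{lem:witness}
For every $k\geq0$ there is a solution with $X,Y\in\{a,b\}^*$,
$\hgt(X)=k$ and $|X|+|Y|\leq5\cdot3^k$.
\end{lemma}

\subsection{The automata}
An automaton cannot store $\lambda(w)$, as $W$ is infinite.
It is enough, though, to store the parity of $w$ and the affine function $f\circ\lambda(w)$ modulo $m$.
There are only $\Ocomp(m)$ such functions.

\begin{lemma}
\label{lem:automata}
For all integers $m\geq1$ and $r$ there is a permutation automaton with at most $24m$ states
that accepts $w\in F$ if and only if $\pi(w)\neq(1,1)$ and $\hgt(w)\equiv r\pmod m$.
\end{lemma}

This completes the three properties from Section~\ref{sec:properties},
and Theorems~\ref{thm:main} and~\ref{thm:single} follow.
For equation~\eqref{eq:main} with DFA constraints,
the double logarithm of the worst-case length of a shortest solution
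is thus between $\Omega(\sqrt{n\log n})$ and $\Ocomp(n\log n)$.
We do not know its exact order.

\appendix
\clearpage

\begin{center}
{\huge Appendix}
\end{center}

\section{Additional material for Section~\ref{sec:intro}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m_1,\ldots,m_k$ be the primes not exceeding a number $x$,
let $M$ be their product, and put $r=\lfloor M/2\rfloor$.
For each $i$ let $N_i$ be the automaton from Lemma~\ref{lem:automata} for the modulus $m_i$ and the residue $r$.
If $(X,Y)$ is a solution then $\pi(X)\neq(1,1)$, by Lemma~\ref{lem:palindromes}.
So $X$ is accepted by all of $N_1,\ldots,N_k$ if and only if
\begin{equation}
\label{eq:residue}
\hgt(X)\equiv r\pmod M .
\end{equation}
By Lemma~\ref{lem:witness} some solution in $\{a,b\}^*$ satisfies~\eqref{eq:residue}.

Now take any solution in $F$ that satisfies~\eqref{eq:residue}.
The integers congruent to $r$ that are closest to $0$ are $r$ and $r-M$,
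and both have absolute value at least $r$.
Thus $|\hgt(X)|\geq r$, and Lemma~\ref{lem:slow} gives
\begin{equation}
\label{eq:bound}
|X|\geq 2^{\lfloor M/2\rfloor-2}-1 .
\end{equation}

It remains to choose $x$.
The automata have at most $24(m_1+\dots+m_k)\leq24kx$ states in total,
which is $\Ocomp(x^2/\log x)$ by Lemma~\ref{lem:primes}.
For $x=c'\sqrt{n\log n}$ with a small constant $c'>0$ this is at most $n$.
By the same lemma $M=2^{\Omega(\sqrt{n\log n})}$, and~\eqref{eq:bound} is the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Take the automata $N_1,\ldots,N_k$ given by Theorem~\ref{thm:main} for $n-2$.
We build a DFA from their disjoint union and two new states, an accepting one and a rejecting sink.
It starts in the initial state of $N_1$.
On $a$ and $b$ it follows the transitions of the automata $N_i$.
On $\#$ it goes from an accepting state of $N_i$ to the initial state of $N_{i+1}$ if $i<k$,
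and to the new accepting state if $i=k$.
All other transitions lead to the sink, and no other state is accepting.
This DFA accepts exactly the words $w_1\#w_2\#\cdots w_k\#$
in which each $w_i\in\{a,b\}^*$ is accepted by $N_i$.

The words $XabY$ and $YbaX$ have the same length.
Hence~\eqref{eq:single} is equivalent to the conjunction of~\eqref{eq:main} and $TX\#=X\#T$.
By Lemma~\ref{lem:moves}(ii) the first equation implies that $X$ does not contain $\#$.
So $X\#$ is not a proper power, and the second equation says that $T$ is a power of $X\#$.
Such a $T$ is accepted if and only if $T=(X\#)^k$ and $X$ is accepted by every $N_i$.
Both claims now follow from Theorem~\ref{thm:main}.
\end{proof}

\section{Additional material for Section~\ref{sec:outline}}

\begin{proof}[Proof of Lemma~\ref{lem:moves}]
(i) The pair $\mL(X,Y)$ is a solution if and only if $Xab\,XabY=XabY\,baX$.
After cancelling $Xab$ on the left this is~\eqref{eq:main}.
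Likewise, $\mR(X,Y)$ is a solution if and only if $YbaX\,abY=Yba\,YbaX$,
and we cancel $Yba$.

(ii) We use induction on $|X|+|Y|$.
If $|X|=|Y|$, then the letters at position $|X|+1$ on the two sides of~\eqref{eq:main} differ.
So the lengths are different, and there are four cases.
\begin{description}
\item[$|Y|=|X|+1$] Then $Y=Xa$, and the equation becomes $XabXa=XabaX$.
So $Xa=aX$, and $(X,Y)=(a^k,a^{k+1})$ for some $k$.
\item[$|X|=|Y|+1$] Then $X=Yb$, and the equation becomes $YbabY=YbaYb$.
So $bY=Yb$, and $(X,Y)=(b^{k+1},b^k)$ for some $k$.
\item[$|Y|\geq|X|+2$] Then $Y=XabY'$ for a word $Y'$, so $(X,Y)=\mL(X,Y')$.
By the calculation in (i) the pair $(X,Y')$ satisfies the equation,
and the induction hypothesis applies to it.
\item[$|X|\geq|Y|+2$] Then $X=YbaX'$ and $(X,Y)=\mR(X',Y)$, and we argue in the same way.
\end{description}

(iii) Applying $\mR^{k+1}$ to the base solution gives $(a^k,b^{-1})$,
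and then $\mL$ gives $(a^k,a^{k+1})$.
Applying $\mL^{k+1}$ to the base solution gives $(a^{-1},b^k)$,
and then $\mR$ gives $(b^{k+1},b^k)$.
Together with (ii) this proves the claim for solutions in $\{a,b\}^*$.

For a solution in $F$ put $s=Xab$ and $t=Yba$.
Equation~\eqref{eq:main} says that $st(ba)^{-1}=ts(ab)^{-1}$,
that is, $t^{-1}s^{-1}ts=a^{-1}b^{-1}ab$.
The base solution corresponds to $(t,s)=(a,b)$.
The move $\mL$ replaces $t$ by $st$, and the move $\mR$ replaces $s$ by $ts$.
So the claim is Lemma~\ref{lem:malcev}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:palindromes}]
The equality $\tau_1\sigma_2-\tau_2\sigma_1=1$ holds for the base solution
and is preserved by the maps~\eqref{eq:vectors} and their inverses.
By Lemma~\ref{lem:moves}(iii) it holds for all solutions.
Consequently neither $\sigma$ nor $\tau$ is zero modulo $2$.
Since $\pi(X)\equiv\sigma+(1,1)$ and $\pi(Y)\equiv\tau+(1,1)$,
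neither of these parities is $(1,1)$.

Next we show that both components of every solution are palindromes.
This is true for the base solution.
Let $(X,Y)$ be any solution, with value $Z$.
We have
\[
\rev Z=\rev Y\,ba\,\rev X\qquad\text{and}\qquad Z=YbaX .
\]
So if two of $X$, $Y$, $Z$ are palindromes, then so is the third.
As $\mL(X,Y)=(X,Z)$ and $\mR(X,Y)=(Z,Y)$,
the property is preserved by the moves and by their inverses.

Finally, $Z$ is a component of the solution $\mL(X,Y)$, so both claims hold for $Z$ as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $\mu(w)$ be the map that a word $w$ induces on the disjoint union of the state sets.
Then $\mu$ is a homomorphism into a monoid with $K=n^n$ elements.
Whether a solution satisfies the constraints depends only on its \emph{type} $(\mu(X),\mu(Y))$.
The type after a move is determined by the type before it.

Take a solution that satisfies the constraints, and represent it as in Lemma~\ref{lem:moves}(ii).
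We can replace the exponent $k$ by one that is at most $K$ without changing the type of the initial pair.
If some type occurs twice along the sequence of moves,
we can delete the moves between the two occurrences.
So we may assume that there are at most $K^2$ moves.
Each move at most doubles $|X|+|Y|+4$,
and therefore $|X|+|Y|\leq(2K+5)\,2^{K^2}$.
\end{proof}

\section{Additional material for Section~\ref{sec:details}}

\begin{proof}[Proof of Lemma~\ref{lem:mirror}]
The claim is trivial for $w=\epsilon$.
Let $w=a^{\pm1}$.
Then $\lambda_p(w)$ depends only on the first coordinate of $p$,
and $p+\pi(w)+(1,1)=p+(0,1)$ has the same first coordinate as $p$.
So the left-hand side equals $\lambda_p(w)$, which is its own inverse.
The case $w=b^{\pm1}$ is symmetric.

Suppose that the claim holds for $u$ and $v$, for all $p$.
Let $w=uv$ and $q=p+\pi(u)+\pi(v)+(1,1)$.
Then $q+\pi(v)=p+\pi(u)+(1,1)$, and by~\eqref{eq:cocycle}
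\[
\lambda_q(\rev v\,\rev u)
=\lambda_q(\rev v)\,\lambda_{q+\pi(v)}(\rev u)
=\lambda_{p+\pi(u)}(v)^{-1}\,\lambda_p(u)^{-1}
=\lambda_p(w)^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rotation}]
Let $p=\pi(P)$ and $g=\lambda(P)$.
By~\eqref{eq:cocycle},
\[
\lambda(PabPab)=g\;\lambda_p(ab)\;\lambda_{p+(1,1)}(P)\;\lambda_{(1,1)}(ab).
\]
Since $P$ is a palindrome, the third factor is $g^{-1}$, by Lemma~\ref{lem:mirror}.
The last factor is $AA=\id$; this is where we use that two walls have the same label.
Hence
\[
\lambda(PabPab)=g\,\lambda_p(ab)\,g^{-1}.
\]
The isometry $g$ is a product of $|P|$ reflections.
We consider the three possible parities and use~\eqref{eq:rotations}.
\begin{description}
\item[$p=(0,0)$] Here $\lambda_p(ab)=BC$ is the rotation by $+120^\circ$ around $v_p=0$.
The length of $P$ is even, so $g$ preserves orientation.
\item[$p=(1,0)$] Here $\lambda_p(ab)=AC$ is the rotation by $-120^\circ$ around $v_p=1$.
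The length of $P$ is odd, so $g$ reverses orientation.
\item[$p=(0,1)$] Here $\lambda_p(ab)=BA$ is the rotation by $-120^\circ$ around $v_p=\zeta$.
Again $g$ reverses orientation.
\end{description}
In each case $g\,\lambda_p(ab)\,g^{-1}$ is the rotation by $+120^\circ$ around $g(v_p)=\pos(P)$.

The same calculation gives $\lambda(PbaPba)=g\,\lambda_p(ba)\,g^{-1}$.
This is the inverse rotation,
because $\lambda_p(ba)=\lambda_p(b)\lambda_p(a)=\lambda_p(ab)^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:triangle}]
All positions below are defined, by Lemma~\ref{lem:palindromes}.
Call a solution \emph{good} if it satisfies~\eqref{eq:triangle}.

We have $\lambda(a^{-1})=\lambda(b^{-1})=A$, and $A$ fixes $1$ and $\zeta$.
So $\pos(a^{-1})=1$, $\pos(b^{-1})=\zeta$ and $\pos(\epsilon)=0$.
As $1+\zeta(\zeta-1)=0$, the base solution is good.

Let $(X,Y)$ be any solution with value $Z$, and let $x,y,z$ be the positions of $X,Y,Z$.
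We show that each of $\mL(X,Y)$ and $\mR(X,Y)$ is good if and only if $(X,Y)$ is.
\begin{description}
\item[the move $\mL$]
The solution $(X,Z)$ has the value $XabZ=XabXab\,Y$.
By~\eqref{eq:prefix} and Lemma~\ref{lem:rotation}, applied to the palindrome $X$,
this value has the position $x+\zeta^2(y-x)$.
So $(X,Z)$ is good if and only if $\zeta^2(y-x)=\zeta(z-x)$,
that is, if and only if $z=x+\zeta(y-x)$.
\item[the move $\mR$]
The solution $(Z,Y)$ has the value $YbaZ=YbaYba\,X$,
whose position is $y+\zeta^{-2}(x-y)$.
Note that $z+\zeta(y-z)=y+\zeta^{-1}(z-y)$.
So $(Z,Y)$ is good if and only if $z=y+\zeta^{-1}(x-y)$,
and the right-hand side equals $x+\zeta(y-x)$.
\end{description}
By Lemma~\ref{lem:moves}(iii) every solution is good.

It follows that a move or its inverse multiplies $\pos(Y)-\pos(X)$ by $\zeta$ or by $\zeta^{-1}$.
For the base solution this difference is $\zeta^2$, so it always has absolute value $1$.
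\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:modular}]
Regard the sequences of moves and inverse moves as elements of the free group on $\mL$ and $\mR$.
This group acts on pairs of vectors by~\eqref{eq:vectors} and on edges by~\eqref{eq:edges}.
Let $\mU$ be $\mL$ followed by $\mR^{-1}$, and let $\mS$ be $\mU$ followed by $\mL$.
Then $\mU$ and $\mS$ form another basis of this free group.

On pairs of vectors we have
\[
\mU\colon(\sigma,\tau)\mapsto(-\tau,\sigma+\tau),\qquad
\mS\colon(\sigma,\tau)\mapsto(-\tau,\sigma),
\]
which are the matrices $U$ and $S$ of Lemma~\ref{lem:presentation}.
On edges, $\mR^{-1}$ maps $(x,d)$ to $(x-\zeta^2d,\ \zeta d)$, and so
\[
\mU\colon(x,d)\mapsto(x+d,\ \zeta^2d),\qquad
\mS\colon(x,d)\mapsto(x+d,\ -d).
\]
Clearly $\mS^2$ acts trivially on edges.
So does $\mU^3$, because $1+\zeta^2+\zeta^4=0$ and $\zeta^6=1$.
By Lemma~\ref{lem:presentation}, every sequence whose matrix is $\pm I$
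lies in the normal closure of $\mS^2$ and $\mU^3$,
and therefore acts trivially on edges.

Take two solutions with the same $\vect$ up to sign.
By Lemma~\ref{lem:moves}(iii) some sequence leads from one to the other.
The vectors $\sigma$ and $\tau$ are linearly independent, by Lemma~\ref{lem:palindromes},
so the matrix of this sequence is $\pm I$.
Hence the two edges are equal.

Suppose now that $\sigma_1=0$.
By Lemma~\ref{lem:palindromes}, $\sigma=(0,e)$ and $\tau_1=e$ for some $e\in\{1,-1\}$.
A suitable power of $\mL$ keeps $X$ and changes $\tau$ to $(e,0)$.
The resulting solution has, up to sign, the same $\vect$ as the base solution.
So its edge is $(1,\zeta^2)$, and $\pos(X)=1$.

Suppose that $\tau_1=0$.
Then $\tau=(0,e)$ and $\sigma_1=-e$ for some $e\in\{1,-1\}$.
A suitable power of $\mR$ keeps $Y$ and changes $\sigma$ to $(-e,0)$.
The resulting solution has, up to sign, the same $\vect$ as the image of the base solution under $\mS$.
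So its edge is $(1+\zeta^2,-\zeta^2)$, and $\pos(Y)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
Let $\vect(X,Y)=(\sigma,\tau)$ and $N=|\sigma_1|$. Then $N\leq|X|+1$.
We define elements $P_0,P_1,\ldots$ of $F$ and integers $e_0,e_1,\ldots$, while modifying the solution.
The element $P_j$ will be the first component of the current solution when $j$ is even,
and the second one when $j$ is odd.
The integer $e_j$ will be the current $\sigma_1$ or $\tau_1$, respectively.

We start with $P_0=X$ and $e_0=\sigma_1$.
If $e_j=0$, we stop.
Otherwise we apply a power of the move that keeps $P_j$,
that is, of $\mL$ for even $j$ and of $\mR$ for odd $j$.
By~\eqref{eq:vectors} this adds an arbitrary multiple of $e_j$ to the first coordinate of the other vector.
We choose the power so that the resulting coordinate $e_{j+1}$ satisfies $|e_{j+1}|\leq|e_j|/2$,
and we let $P_{j+1}$ be the new component.

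Since $|e_j|\leq N/2^j$, the process stops at some index $\ell\leq\log_2(|X|+1)+1$.
By Lemma~\ref{lem:modular} we have $\pos(P_\ell)=1$, so $\hgt(P_\ell)=-1$.
For $j<\ell$ the elements $P_j$ and $P_{j+1}$ are the two components of a solution.
By Lemma~\ref{lem:triangle} their positions differ by a unit vector of $\Lambda$,
that is, by one of $\pm1$, $\pm\zeta$, $\pm(\zeta-1)$.
So their heights differ by at most $1$, and $|\hgt(X)|\leq\ell+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
The pair $(\epsilon,a)$ is a solution.
We have $\pos(\epsilon)=0$ and $\pos(a)=B(1)=\zeta^2$, so its edge is $(0,\zeta^2)$.
By~\eqref{eq:edges}, the move $\mR$ followed by $\mL$ maps the edge $(x,\zeta^2)$
to $(x+\zeta^3,\zeta^2)=(x-1,\zeta^2)$.
Apply this pair of moves $k$ times.
The resulting solution lies in $\{a,b\}^*$ and has $\pos(X)=-k$, that is, $\hgt(X)=k$.

Each pair of moves changes $(p,q)=(|X|+2,|Y|+2)$ to $(p+q,p+2q)$.
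So it multiplies $p+q$ by at most $3$, and initially $p+q=5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:automata}]
Let $\Phi$ be the set of all functions $\Lambda\to\Z_m$ of the form $f\circ g$ modulo $m$, where $g\in W$.
Write $g(z)=g_0(z)+g(0)$, where $g_0$ is the linear part of $g$ and $g(0)\in\Lambda$.
The linear parts of $A$, $B$, $C$ generate the group of the six maps
$z\mapsto\zeta^{2j}z$ and $z\mapsto\zeta^{2j}\overline z$, for $j=0,1,2$.
Since $f$ is additive, $f\circ g=f\circ g_0+f(g(0))$.
Hence $|\Phi|\leq6m$.

The automaton has the state set $\Z_2^2\times\Phi$ and the initial state $((0,0),f)$.
For $x\in\{a^{\pm1},b^{\pm1}\}$ its transitions are
\[
(p,\varphi)\ \xrightarrow{\ x\ }\ \bigl(p+\pi(x),\ \varphi\circ\lambda_p(x)\bigr).
\]
The transitions by $x$ and by $x^{-1}$ are inverse to each other,
so this is a permutation automaton with at most $24m$ states.
By~\eqref{eq:cocycle}, after reading $w$ it is in the state $(\pi(w),f\circ\lambda(w))$.

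A state $(p,\varphi)$ is accepting if $p\neq(1,1)$ and $\varphi(v_p)\equiv r\pmod m$.
As $f(\lambda(w)(v_{\pi(w)}))=\hgt(w)$, the automaton accepts the required set.
\end{proof}

\end{document}
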